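\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Exact}{Exact}
\DeclareMathOperator{\Tight}{Tight}
\DeclareMathOperator{\dimf}{dim_F}
\DeclareMathOperator{\dimh}{dim_H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{The Fourier Dimension of Sets of Tight Approximation Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the sets $\Tight(\psi_1,\psi_2,\theta)$ of Fraser and Wheeler are Salem sets, for every shift $\theta$ and for a range of approximation functions that is optimal when $\theta=0$. If $\psi_1(q)=q^{-\tau_1}$ and $\tau_1>2$ is not an integer, the conclusion holds however large the order of the tolerance $\psi_2$ may be.
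\end{abstract}

\section{Introduction and Background}

\subsection{Hausdorff and Fourier Dimension}
The Fourier dimension $\dimf E$ of a Borel set $E\subset\R$ is the supremum of those $s\in[0,1]$ for which some Borel probability measure $\mu$ satisfies $\mu(E)=1$ and $|\hat\mu(\xi)|\lesssim|\xi|^{-s/2}$; see \cite{EPS}. It never exceeds the Hausdorff dimension $\dimh E$, and $E$ is called a \textbf{Salem set} when the two agree.

\subsection{Metric Diophantine Approximation}
For $\tau>2$, consider the numbers $x$ with $|x-r/q|\le q^{-\tau}$ infinitely often. By the Jarn\'ik--Besicovitch theorem they form a set of Hausdorff dimension $2/\tau$, and Kaufman \cite{Kaufman} proved that it is a Salem set. Hambrook \cite{Hambrook} extended Kaufman's construction to shifted fractions and restricted denominators.

Bugeaud \cite{Bugeaud} found the Hausdorff dimension of the much thinner set of numbers that are approximable to a given order and to no better order. Fraser and Wheeler \cite{FW} began the study of its Fourier dimension, and introduced a second function to measure how exact the approximation is.

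\subsection{Approximation to Tight Order}
Throughout, $\theta\in[0,1)$, the functions $\psi_2\le\psi_1$ are positive, and $\psi_1$ is nonincreasing. We assume that the orders
\[\tau_i=-\lim_{q\to\infty}\frac{\log\psi_i(q)}{\log q}\]
exist and satisfy $2<\tau_1\le\tau_2<\infty$.

\begin{definition}
A real number $x$ belongs to $\Tight(\psi_1,\psi_2,\theta)$ if
\begin{align}
\left|x-\frac{r-\theta}{q}\right|&\le\psi_1(q)&&\text{for infinitely many coprime pairs $(r,q)$},\label{def1}\\
\left|x-\frac{r-\theta}{q}\right|&\le\psi_1(q)-c\psi_2(q)&&\text{for only finitely many coprime pairs, for each $c>0$}.\label{def2}
\end{align}
The set of exact approximation order is $\Exact(\psi,\theta)=\Tight(\psi,\psi,\theta)$.
\end{definition}

Such an $x$ lies within $\psi_2(q)$ of a point $(r-\theta)/q\pm\psi_1(q)$ for infinitely many $q$. The resulting cover gives
\begin{equation}\label{upper}
\dimf\Tight(\psi_1,\psi_2,\theta)\le\dimh\Tight(\psi_1,\psi_2,\theta)\le 2/\tau_2.
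\end{equation}

Let $\gamma\ge2$ be the irrationality exponent of $\theta$ if $\theta$ is irrational, and let $\gamma=1$ if $\theta=0$. Under further monotonicity assumptions, Fraser and Wheeler \cite{FW} proved that
\begin{equation}\label{FWbound}
\dimf\Tight(\psi_1,\psi_2,\theta)\ge\frac2{\tau_2}\cdot\frac{\beta_0-\tau_2}{\beta_0-1}
\qquad\text{if }\tau_2<\beta_0:=\frac{(\tau_1-1)^2}{\gamma^2}.
\end{equation}
Their theorem on exact order is the case $\psi_1=\psi_2$. They treated smaller exponents in \cite{FW2}. Recently He, Li and Wang \cite{HLW} showed that $\Exact(\psi,\theta)$ is a Salem set for every $\theta$ when $\psi$ has lower order greater than $2$. This settles the case $\psi_1=\psi_2$.

For $\tau_2>\tau_1$ and $\theta=0$, Baker and Ward \cite{BW} studied the Hausdorff dimension of essentially the same sets. In our notation, and under monotonicity assumptions, they obtained the value $2/\tau_2$ for $\tau_2<\tau_1(\tau_1-1)$. They reached $\tau_2<\tau_1^2$ when $1/\psi_1(q)$ is an integer divisible by $q^2$, and showed that for such functions the set is empty if $\tau_2>\tau_1^2$.

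Our first result replaces \eqref{FWbound} by the optimal value, in a larger range and for every shift.

\begin{theorem}\label{general}
Suppose that $\theta$ is rational and $\tau_2<\tau_1^2$, or that $\theta$ is irrational and $\tau_2<\tau_1(\tau_1+1)/2$. Then
\begin{equation}\label{salem}
\dimf\Tight(\psi_1,\psi_2,\theta)=\dimh\Tight(\psi_1,\psi_2,\theta)=\frac2{\tau_2}.
\end{equation}
\end{theorem}

For power functions there is usually no restriction on $\tau_2$ at all. Write $\|\cdot\|$ for the distance to the nearest integer. For an integer $\tau\ge3$, let $\omega(\theta,\tau)\in[0,\infty]$ be the supremum of those $t\ge0$ such that, for arbitrarily large real $N$,
\begin{equation}\label{omega}
\|v\theta\|>v^{1-\tau}N^{1-\tau^2}\qquad\text{for all integers }1\le v<N^t.
\end{equation}
Thus $\omega=0$ for rational $\theta$, and $\omega=\infty$ for irrational $\theta$ with $\gamma\le\tau$.

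\begin{theorem}\label{powers}
Let $\psi_1(q)=q^{-\tau_1}$ and let $\theta$ be arbitrary.
\begin{enumerate}
\item[(a)] If $\tau_1$ is not an integer, then \eqref{salem} holds for every $\tau_2$.
\item[(b)] If $\tau_1$ is an integer, then \eqref{salem} holds for $\tau_2<\tau_1\bigl(\tau_1+\omega(\theta,\tau_1)\bigr)$.
\end{enumerate}
\end{theorem}

The next statement shows that restrictions of this kind are needed. Part (a) is the obstruction of Baker and Ward, who report a similar result of Moshchevitin and Pitcyn; see \cite{BW}.

\begin{proposition}\label{empty}
The set $\Tight(\psi_1,\psi_2,\theta)$ is empty in each of the following cases.
\begin{enumerate}
\item[(a)] $\theta=0$, and for all $q$ we have $1/\psi_1(q)\in q\Z$ and $\psi_2(q)\le\psi_1(1/\psi_1(q))$.
\item[(b)] $\psi_1(q)=q^{-\tau_1}$ with $\tau_1$ an integer, $\tau_2>\tau_1(\tau_1+\omega(\theta,\tau_1))$, and $\theta$ is either a nonzero rational with squarefree denominator or an irrational whose convergents eventually have squarefree denominators.
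\end{enumerate}
\end{proposition}

\begin{remark}
For every real $\tau_1>2$, Proposition \ref{empty}(a) applies to $\psi_1(q)=1/(q\lceil q^{\tau_1-1}\rceil)$. Hence the bound $\tau_1^2$ in Theorem \ref{general} is optimal for $\theta=0$.
\end{remark}

\begin{remark}
For two power functions with $2<\tau_1\le\tau_2$, the homogeneous problem is completely solved. The set $\Tight(q^{-\tau_1},q^{-\tau_2},0)$ is empty if $\tau_1$ is an integer and $\tau_2\ge\tau_1^2$, and otherwise it is a Salem set of dimension $2/\tau_2$. If $\theta$ is irrational with $\gamma\le3$, as is the case for almost all $\theta$, there are no exceptions. For nonintegral $\tau_1$ and large $\tau_2$, we know of no earlier proof that these sets are nonempty.
\end{remark}

\begin{remark}
As in \cite{HLW}, our measures give full mass to the set, but their supports need not be contained in it. The measures of \cite{FW} have this additional property, and we make no claim about the Fourier dimension of compact subsets. We do not treat $\tau_1=2$, and we do not know the optimal range in Theorem \ref{general} for irrational $\theta$.
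\end{remark}

We follow He, Li and Wang in showing that a measure of Kaufman's type gives little mass to the approximations forbidden by \eqref{def2}. The new difficulty is that our intervals are so short that a single forbidden denominator can cover all the intervals with a given denominator $q$. Section \ref{sec:count} shows that $q$ is usable unless $q\psi_1(q)-\theta$ has an unusually good homogeneous or inhomogeneous approximation. Sections \ref{sec:glue} and \ref{sec:rigid} show that this is rare for power functions. Sections \ref{sec:single} and \ref{sec:measure} build the measure, and Section \ref{sec:empty} proves Proposition \ref{empty}.

\subsection{Notation}
The parameter $M$ tends to infinity through a set of integers. We write $X\lessapprox Y$ if $X\le M^{o(1)}Y$, uniformly in $q$. A set $\cB=\cB_M$ of integers in $[M,2M]$ is \textbf{large} if it has $M^{1-o(1)}$ elements. For irrational $\theta$, the denominators $v_n$ of the convergents satisfy
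\begin{equation}\label{cf}
\|v_n\theta\|<\frac1{v_{n+1}},\qquad \|v\theta\|>\frac1{2v_n}\quad(1\le v<v_n).
\end{equation}

\section{An elementary counting argument}\label{sec:count}
Write $\psi=\psi_1$ and $\tau=\tau_1$. Fix $\sigma>\tau_2$, and put
\[m=\tau-1>1,\qquad \rho=\frac\sigma\tau-1>0,\qquad \kappa=\frac{\tau-2}{4\tau}<\frac14,\qquad w=M^{1-\sigma},\qquad y_q=q\psi(q)-\theta.\]
Let $\cP_M$ be the set of primes in $[M,3M/2]$. For $q\in\cP_M$ we have $w=o(q\psi(q))$. Let $\nu_q$ be the distribution on $\R/\Z$ of
\[x=\frac{p+y}q,\]
where $p$ is uniform modulo $q$ and $y$ is independent and uniform in $[y_q-w,y_q]$. The sets that we wish to avoid are
\[F_s=\left\{x\in\R/\Z:\ \left|x-\frac{r-\theta}s\right|<\psi(s)-2^\sigma s^{-\sigma}\text{ for some }r\in\Z\right\}.\]
For large $M$ we have $\nu_q(F_q)=0$, because $w/q\le2^\sigma q^{-\sigma}$.

If $(p+y)/q\in F_s$, then $a=rq-sp$ satisfies
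\begin{equation}\label{hit}
|sy+q\theta-a|<qs\psi(s),\qquad a\equiv-sp\pmod q.
\end{equation}
When $q\nmid s$, the pair $(s,a)$ determines $p$. When $s=qb$, we instead use the inequality
\begin{equation}\label{multiple}
|by+\theta-a|<qb\,\psi(qb)\qquad\text{for some }a\in\Z,
\end{equation}
which does not involve $p$. It implies
\begin{equation}\label{clear}
\left|q\psi(q)-\frac{a+(b-1)\theta}b\right|<q\psi(qb)+w.
\end{equation}
We call $M$ \textbf{clear} if \eqref{clear} has no solution with $q\in\cP_M$ and integers $a$ and $2\le b\le M^\kappa$.

\begin{lemma}\label{pick}
A bounded convex planar set of area $A$ contains at most $2A+2$ integer points, unless these points are collinear. In particular, let $N$ count the integer pairs $(b,a)$ with $X\le b<2X$ and $|by+z-a|\le Y$. Then either $N\le4XY+2$, or some integer pair $(b',a')\ne(0,0)$ satisfies
\[0\le b'\le2X/N,\qquad|b'y-a'|\le4Y/N.\]
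\end{lemma}
\begin{proof}
The first claim follows from Pick's formula for the convex hull of the points. If $N>4XY+2$, the points therefore form an arithmetic progression with $N-1\ge N/2$ steps. Take its common difference.
\end{proof}

\begin{lemma}\label{small}
If $M$ is clear and sufficiently large, then for all $q\in\cP_M$ and $S\ge1$,
\[\nu_q\Big(\bigcup_{S\le s\le M^{1+\kappa}}F_s\Big)\le4\sum_{s\ge S}s\psi(s)+O(M^{-\kappa}).\]
\end{lemma}
\begin{proof}
Multiples of $q$ contribute nothing, since $M$ is clear. Let $q\nmid s$. As $|y+\theta|\le q\psi(q)$, inequality \eqref{hit} gives
\begin{equation}\label{hit2}
|(q-s)\theta-a|<qs\bigl(\psi(s)+\psi(q)\bigr).
\end{equation}
For $s\le M^{1-\kappa}$ this leaves at most $4qs\psi(s)+1$ values of $a$, and so of $p$. These $s$ contribute at most $4\sum_{s\ge S}s\psi(s)+M^{-\kappa}$.

For $M^{1-\kappa}<s\le M^{1+\kappa}$, the right side of \eqref{hit2} is at most $M^{2+\kappa-\tau(1-\kappa)+o(1)}\le M^{-2\kappa}$. The pairs $(s,a)$ thus lie in a parallelogram of area $2M^{1-\kappa}$ that contains $(q,0)$. If its integer points are not collinear, there are $O(M^{1-\kappa})$ of them. If they are collinear, then $(s-q,a)=j(s_0,a_0)$ for a fixed integer vector $(s_0,a_0)$ and an integer $j$ with $q\nmid js_0$. The congruence in \eqref{hit} becomes $a_0\equiv-s_0p$, so only one $p$ occurs. In both cases the contribution is $O(M^{-\kappa})$.
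\end{proof}

For an integer $T\ge M$ and $q\in\cP_M$, put
\[\varepsilon=2T\psi(T),\qquad L=(\log T)^2,\qquad B=T/q,\qquad E=\varepsilon+2Bw.\]
We say that $q$ is \textbf{obstructed at $T$} if there are $\vartheta\in\{0,\theta\}$ and an integer $b$ with
\begin{equation}\label{obstructed}
1\le b\le2LB\varepsilon/E,\qquad\|by_q+\vartheta\|\le4L\varepsilon.
\end{equation}

\begin{lemma}\label{big}
If $M$ is sufficiently large and $q$ is not obstructed at $T$, then
\[\nu_q\Big(\bigcup_{T\le s<2T}F_s\Big)\lesssim T^2\psi(T)+\frac1L.\]
\end{lemma}
\begin{proof}
Let $N_1$ and $N_2$ count, respectively, the integer solutions of
\[T\le s<2T,\quad|sy_q+q\theta-a|\le qE\qquad\text{and}\qquad B\le b<2B,\quad|by_q+\theta-a|\le E.\]
These include every pair arising from \eqref{hit} or \eqref{multiple} for some $y\in[y_q-w,y_q]$. Each pair confines $y$ to a set of probability at most $\min(1,2\varepsilon/(Bw))\le5\varepsilon/E$. The measure in question is therefore at most
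\[\frac{5N_1\varepsilon}{qE}+\frac{5N_2\varepsilon}E.\]

Suppose $N_1\varepsilon/(qE)>1/L$. The second alternative of Lemma \ref{pick} would give a nonzero pair with $0\le b'\le2LB\varepsilon/E$ and $|b'y_q-a'|\le4L\varepsilon<1$. Then $b'\ge1$, and $q$ would be obstructed. Hence $N_1\le4TqE+2$, and
\[\frac{N_1\varepsilon}{qE}\le4T\varepsilon+2\min\left(\frac1M,\frac{\psi(T)}w\right)\lesssim T^2\psi(T)+\frac1L.\]
Here we use the first entry of the minimum if $T\le M^\sigma$, and the second otherwise.

Suppose $N_2\varepsilon/E>1/L$. The same argument gives $N_2\le4BE+2$. Also $\varepsilon/E<1/L$, since otherwise any pair counted by $N_2$ would satisfy \eqref{obstructed} with $\vartheta=\theta$. Thus $N_2\varepsilon/E\le4B\varepsilon+2/L$, which suffices.
\end{proof}

\section{A gluing trick}\label{sec:glue}
In the next section we will find that good approximations to $q^{-m}-\theta$ are given by rational functions of $q$ on short arithmetic progressions. Here we turn such local information into global information. Rational functions have coefficients in $\Q$, and the degree of a reduced quotient $U/V$ is $\max(\deg U,\deg V)$.

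Let $\cB$ be large. We call $z=z_M:\cB\to\Q$ \textbf{locally rational} if for every $\zeta\in(0,1)$ there are $D,c>0$ with the following property for all sufficiently large $M$. Whenever $\mathcal A\subset[M,\infty)$ is an arithmetic progression of integers with at most $M^c$ terms and diameter at most $M^{1-\zeta}$, some rational function of degree at most $D$ agrees with $z$ at all but at most $D$ points of $\mathcal A\cap\cB$. This property passes to large subsets.

\begin{lemma}\label{glue}
A locally rational function agrees, on a large subset of $\cB$, with a single rational function whose degree is bounded independently of $M$.
\end{lemma}
\begin{proof}
Let $D_0,c_0$ be the constants for $\zeta=1/2$. Fix $\zeta<1/2$, with constants $D\ge D_0$ and $c\le c_0$. Choose an integer $k\ge\max(4,2/c)$ and put $\ell=\lfloor M^{(1-\zeta)/k}\rfloor$. Some block of $\ell^k$ consecutive integers in $[M,\infty)$ contains $\varrho\ell^k$ points of $\cB$, where $\varrho=M^{-o(1)}$.

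Using base $\ell$ digits, identify the block with $\{0,\dots,\ell-1\}^k$. A \emph{line} is a set obtained by varying one digit, and a \emph{plane} is a set obtained by varying two adjacent digits. Each plane is an arithmetic progression with $\ell^2\le M^c$ terms. We may therefore assign to it a rational function of degree at most $D$, with at most $D$ exceptional points. Planes that vary the two lowest digits have diameter at most $M^{1/2}$, and for these we take the degree to be at most $D_0$.

Delete all exceptional points, of which there are at most $kD\ell^{k-2}=o(\varrho\ell^k)$. Then, as long as some line contains a positive number of remaining points that is less than $K=\varrho\ell/(2k)$, delete those points. There are $k\ell^{k-1}$ lines, so this removes at most $\varrho\ell^k/2$ further points. Hence some points survive, and every line through a survivor contains at least $K>2D$ survivors.

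Two rational functions of degree at most $D$ that agree at more than $2D$ points are equal. Consecutive planes through a survivor $q$ share a line, so all planes through $q$ carry the same function $R_q$. In particular $\deg R_q\le D_0$. Survivors on a common line lie on a common plane, and so have the same function. By changing the $k$ digits one after another, we reach at least $K^k=M^{1-\zeta-o(1)}$ survivors with the same function. Since $\zeta$ is arbitrary and $D_0$ does not depend on it, the lemma follows.
\end{proof}

We also need to control the size of the function so obtained.

\begin{lemma}\label{height}
Let $U,V$ have bounded degree and be coprime in $\Z[X]$, so that they also have no common integer factor. Suppose that $U(q)/V(q)=a_q/b_q$ on a large set, where $a_q$ and $b_q\ge1$ are integers of size at most $M^{O(1)}$. Then $|V(q)|\lessapprox b_q$ on a large subset.
\end{lemma}
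\begin{proof}
Let $d$ be the degree of $U/V$. Among pairs of polynomials of degree at most $d$, the linear equations $b_qU(q)=a_qV(q)$ at $2d+1$ of the points determine $(U,V)$ up to a scalar. By Cramer's rule, the coefficients of $U$ and $V$ are at most $M^{O(1)}$. The ideal $(U,V)\subset\Z[X]$ therefore contains a nonzero integer of size at most $M^{O(1)}$: the resultant, or $V$ itself if $V$ is constant. This integer has $M^{o(1)}$ divisors. Hence $\gcd(U(q),V(q))$ takes a single value $g$ on a large subset.

That subset has $d+1$ points in an interval of length $M^{o(1)}$, and their Vandermonde determinant $W$ satisfies $1\le|W|\lessapprox1$. Inverting the Vandermonde matrix shows that $g$ divides $W$ times each coefficient of $U$ and $V$. So $g\mid W$. Finally, $V(q)/g$ divides $b_q$.
\end{proof}

\begin{lemma}\label{coeff}
Fix distinct real numbers $\alpha_1,\dots,\alpha_n$. Suppose that real numbers $c_j$ and $Y$, depending on $M$, satisfy $|\sum_jc_jq^{\alpha_j}|\le Y$ on a large set. Then $|c_j|M^{\alpha_j}\lessapprox Y$ for every $j$.
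\end{lemma}
\begin{proof}
Normalize so that $\max_j|c_j|M^{\alpha_j}=1$, and put $\Phi(t)=\sum_jc_jM^{\alpha_j}t^{\alpha_j}$. The Wronskian of the functions $t^{\alpha_j}$ has no zero in $[1,2]$. Thus $\max_{i<n}|\Phi^{(i)}|\gtrsim1$ there, while $\max_{i\le n}|\Phi^{(i)}|\lesssim1$. We can split $[1,2]$ into $O(1)$ intervals, on each of which $|\Phi^{(i)}|\gtrsim1$ for one fixed $i<n$. One of them contains $M^{1-o(1)}$ of the points $q/M$, and hence $i+1$ such points separated by $M^{-o(1)}$. The divided difference of $\Phi$ at these points has size $\gtrsim1$ by the mean value theorem. It also has size $\lessapprox Y$.
\end{proof}

\section{Approximations to powers of integers}\label{sec:rigid}
The following proposition is the main ingredient of Theorem \ref{powers}. For nonintegral $m$, it shows that few of the numbers $q^{-m}-\theta$ have nontrivial approximations of polynomial height that beat Dirichlet's exponent. The use of auxiliary polynomials on short arcs is in the spirit of Bombieri and Pila \cite{BP}. Enlarging the space of multipliers until the loss becomes negligible is a device familiar from Diophantine approximation with moving targets \cite{Vojta}.

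\begin{proposition}\label{rigid}
Let $y_q=q^{-m}-\theta$. Fix $\vartheta\in\R$ and $0\le\beta<h<\delta$ with $h\ge m$. Suppose that, along a sequence of $M$, each $q$ in a large set $\cB$ has integers $a_q,b_q$ with
\[1\le b_q\lessapprox M^\beta,\qquad|b_qy_q+\vartheta-a_q|\lessapprox M^{-\delta}.\]
Then $m$ is an integer, and for infinitely many $M$ in the sequence there is an integer $v$ with
\[1\le v<M^{h-m},\qquad\|v\theta\|<M^{-h-m}.\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to polynomials.} It suffices to find, along a subsequence, polynomials $U,V\in\Z[X]$ of bounded degree with $V\ne0$, and a real number $C$, all depending on $M$, such that
\begin{equation}\label{poly}
|V(q)|\lessapprox M^\beta,\qquad|V(q)(q^{-m}-\theta)-U(q)+C|\lessapprox M^{-\delta}
\end{equation}
on a large set. Indeed, let $\pm vX^d$ be the leading term of $V$, with $v\ge1$. If $d-m$ is not a nonnegative integer, then $q^{d-m}$ has coefficient $\pm v$ in the second expression. Lemma \ref{coeff} gives $M^{-m}\le vM^{d-m}\lessapprox M^{-\delta}$, which is false. So $m$ is an integer and $d\ge m$. Applying Lemma \ref{coeff} to the coefficient of $q^d$ in both expressions, we get $v\lessapprox M^{\beta-m}$ and $\|v\theta\|\lessapprox M^{-\delta-m}$, as required.

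\medskip
\emph{Step 2: auxiliary polynomials.} Fix $\eta\in(0,1)$ with $\beta+4\eta<h<\delta-4\eta$. Given $\zeta\in(0,1)$, choose integers $n>(2\delta+1)/\zeta$ and $D\ge\max(n,hn/\eta)$, and put $c=\eta/(8D^2)$. Consider a progression
\[\mathcal A=\{q=q_0+q_1x:\ x=0,\dots,\ell-1\}\subset[M,\infty)\]
with $\ell\le M^c$ and diameter at most $M^{1-\zeta}$. By Taylor's theorem, a real polynomial $P$ of degree at most $n$ satisfies $|P(x)-y_q|\le M^{-2\delta-1}$ on $\mathcal A$.

Write $H(\cdot)$ for the largest absolute value of a coefficient. On the space of pairs of real polynomials with $\deg U<D+n$ and $\deg V<D$, define the norm
\[\mathcal N(U,V)=\max\bigl(M^{-h}H(V),\ M^hH(VP-U)\bigr).\]
Its unit ball has volume $2^{2D+n}M^{-hn}$. By Minkowski's second theorem, the successive minima of the lattice of integer pairs satisfy
\begin{equation}\label{mink}
\lambda_1\cdots\lambda_{2D+n}\le M^{hn}\le M^{\eta D}.
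\end{equation}
Call a nonzero integer pair \emph{short} if $\mathcal N(U,V)\le M^{2\eta}$. Short pairs exist by \eqref{mink}, and they have $V\ne0$ because $2\eta<h$.

A polynomial $Q$ of degree less than $2D$ satisfies $|Q(x)|\le M^{\eta/2}H(Q)$ for $0\le x<\ell$. For $q\in\mathcal A\cap\cB$, put $e_q=b_qP(x)+\vartheta-a_q$, so that $|e_q|\lessapprox M^{-\delta}$. Every short pair then satisfies
\begin{equation}\label{key}
|a_qV(x)-b_qU(x)-\vartheta V(x)|=|b_q(VP-U)(x)-e_qV(x)|\le M^{-\eta}.
\end{equation}
All of this holds for sufficiently large $M$, uniformly in $\mathcal A$.

\medskip
\emph{Step 3: the case $\vartheta=0$.} The left side of \eqref{key} is now an integer, so it vanishes. Hence $a_q/b_q=U(x)/V(x)$ away from the zeros of $V$, and $q\mapsto a_q/b_q$ is locally rational. Lemmas \ref{glue} and \ref{height} give \eqref{poly} with $C=0$. This proves the proposition for $\vartheta=0$.

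\medskip
\emph{Step 4: general $\vartheta$.} Consider those $q\in\cB$ for which
\begin{equation}\label{homog}
\|by_q\|\le M^{-h-\eta/3}\quad\text{for some integer }1\le b\le M^{h-\eta/3}.
\end{equation}
If they make up at least half of $\cB$ for infinitely many $M$, we conclude by the case already proved, with exponents $h-\eta/3<h<h+\eta/3$. Otherwise we discard them, and so we may assume that no $q\in\cB$ satisfies \eqref{homog}. We claim that $a_q$ and $b_q$ are then each locally rational.

We need only consider progressions with $\#(\mathcal A\cap\cB)>D$. For these, $\lambda_1>M^{-\eta}$. Otherwise we could take a nonzero integer pair of norm at most $M^{-\eta}$ and a point of $\mathcal A\cap\cB$ where $V(x)\ne0$, and $b=|V(x)|$ would satisfy \eqref{homog}. It now follows from \eqref{mink} that $\lambda_{D+1}^{D+n}\le M^{2\eta D}$. So there are $D+1$ linearly independent short pairs. Their ratios $U/V$ cannot all be equal, since the polynomials $V$ lie in a space of dimension $D$. Choose two of them with $U_1V_2-U_2V_1\ne0$.

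For $j=1,2$, the integers $a_qV_j(x)-b_qU_j(x)$ lie within $M^{-\eta}$ of the values of $\vartheta V_j$, a polynomial of degree less than $D$. Their divided difference at any $D+1$ of the points $x$ therefore has size at most $(D+1)M^{-\eta}$. It is also a rational number with denominator at most $\ell^{D^2}\le M^{\eta/8}$, so it is zero. Hence there are $W_j\in\Q[X]$ of degree less than $D$ with
\[a_qV_j(x)-b_qU_j(x)=W_j(x)\qquad(q\in\mathcal A\cap\cB,\ j=1,2).\]
Solving this system expresses $a_q$ and $b_q$ as rational functions of degree at most $3D$, away from at most $3D$ zeros of the determinant. This proves the claim.

Apply Lemma \ref{glue} and then Lemma \ref{height} to $a_q/1$, and do the same for $b_q/1$ on the resulting large set. Both denominator polynomials are $\lessapprox1$ in size on a large set. By Lemma \ref{coeff}, they are constants of size $\lessapprox1$. There is thus an integer $1\le g\lessapprox1$ such that $ga_q=U(q)$ and $gb_q=V(q)$ on a large set, with $U,V\in\Z[X]$ of bounded degree. This gives \eqref{poly} with $C=g\vartheta$.
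\end{proof}

\section{A single-scale estimate}\label{sec:single}
Assume the hypotheses of Theorem \ref{general} or Theorem \ref{powers}. Take $\sigma>\tau_2$ so close to $\tau_2$ that it satisfies the same strict upper bound, if there is one.

An infinite set $\cM$ of positive integers is \textbf{resonant of order $\beta$} if the following holds for some $\vartheta\in\{0,\theta\}$. Along a subsequence of $\cM$, each $q$ in a large set has an integer $b_q$ with
\begin{equation}\label{resonant}
1\le b_q\lessapprox M^\beta,\qquad\|b_qy_q+\vartheta\|\lessapprox M^{-m(1+\beta)}.
\end{equation}

\begin{lemma}\label{scales}
There is an infinite set $\cM$ of clear integers that is not resonant of any order $\beta\in(0,\rho]$.
\end{lemma}
\begin{proof}
First note that \eqref{clear}, with $b\le M^\kappa$, implies
\begin{equation}\label{near}
|a+(b-1)\theta|\le3bq\psi(q)\lessapprox M^{\kappa-m}.
\end{equation}

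\emph{Case 1: Theorem \ref{general} with $\theta=u/v$ rational.} Here $\rho<m$. Let $\cM$ consist of the large $M$ with $\psi(2M)\le\frac34\psi(\lfloor3M/2\rfloor)$. There are infinitely many, since iterating the reverse inequality would give $\tau\le1$. For a solution of \eqref{clear}, the bound \eqref{near} forces $a+(b-1)\theta=0$. Then $q\psi(q)<\frac34q\psi(q)+w$, which is false. So these $M$ are clear.

In \eqref{resonant}, we have $b_qy_q+\vartheta\in b_qq\psi(q)+v^{-1}\Z$, and $b_qq\psi(q)\to0$ because $\beta<m$. Thus $\|b_qy_q+\vartheta\|\ge q\psi(q)=M^{-m+o(1)}$. This contradicts \eqref{resonant} for $\beta>0$.

\medskip
\emph{Case 2: Theorem \ref{general} with $\theta$ irrational.} Here $\rho<m/2$. Take $M=\lceil v_n^{2/m}\rceil$ with $n$ large. Since $\kappa<m/2$, the bounds \eqref{near} and \eqref{cf} are incompatible for $b\ge2$, so $M$ is clear.

Suppose \eqref{resonant} holds. Put $j=b_q$ if $\vartheta=0$, and $j=b_q-1$ if $\vartheta=\theta$. Then $0\le j<v_n$ and $\|j\theta\|\lessapprox M^{\beta-m}$, so \eqref{cf} forces $j=0$. But then $\|b_qy_q+\vartheta\|=q\psi(q)$, which again contradicts \eqref{resonant}.

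\medskip
\emph{Case 3: Theorem \ref{powers}(a).} For $\psi(q)=q^{-\tau}$ and any large $M$, at least one of $M$ and $16M$ is clear. To see this, note that the right side of \eqref{clear} is at most $q^{-m}/2$. So if $M$ is not clear, then
\[\tfrac12(2M)^{-m}<\theta+\frac a{b-1}<3M^{-m}\]
for some $a$ and $2\le b\le M^\kappa$. The ranges for $M$ and $16M$ are disjoint, as $8^m>6$. If neither were clear, two distinct fractions with denominators at most $(16M)^\kappa$ would differ by less than $3M^{-m}$. This is impossible.

Let $\cM$ be the set of clear integers. Given $\beta>0$, put $\delta=m(1+\beta)$ and choose $h$ with $\max(\beta,m)<h<\delta$. Since $m$ is not an integer, Proposition \ref{rigid} rules out \eqref{resonant}.

\medskip
\emph{Case 4: Theorem \ref{powers}(b).} Here $\rho<m+\omega(\theta,\tau)$. Choose $t\ge0$ and $\zeta>0$ such that $(1+\zeta)(\rho-m)<t$ and \eqref{omega} holds along a sequence $N\to\infty$. By the first part of Case 3, for each large such $N$ there is a clear $M\asymp N^{1+\zeta}$. Let $\cM$ consist of these $M$.

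Suppose \eqref{resonant} holds, and put $\delta=m(1+\beta)$. If $\beta<m$, Proposition \ref{rigid} with $h=m$ gives $1\le v<1$, which is absurd. If $m\le\beta\le\rho$, then $t>0$, so $\theta$ is irrational. For a small fixed $\epsilon>0$, choose $n$ with $v_n\le M^{\beta-m+\epsilon}<v_{n+1}$. Then $v_n<N^t$, and \eqref{cf} and \eqref{omega} give
\[v_{n+1}<v_n^mN^{m(m+2)}\lesssim M^{m(\beta-m+\epsilon)+m(m+2)/(1+\zeta)}\le M^{\delta+m-\epsilon}.\]
Passing to a further subsequence, we have $v_{n+1}=M^{\chi+o(1)}$ with $\beta-m<\chi<\delta+m$. Choose $h\in(\beta,\delta)$ with $|h-\chi|<m$. For arbitrarily large $M$, Proposition \ref{rigid} supplies $1\le v<v_{n+1}$ with $\|v\theta\|<1/(2v_{n+1})$. This contradicts \eqref{cf}.
\end{proof}

Fix $0<\alpha<1/\sigma$. For a function $g$ on $\R/\Z$, write $[g]_\alpha=\sup_{\xi\in\Z}(1+|\xi|)^\alpha|\hat g(\xi)|$.

\begin{lemma}\label{single}
For large $M\in\cM$ there are smooth probability densities $f_M$ on $\R/\Z$ with the following properties.
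\begin{enumerate}
\item[(a)] Each $x$ in the support of $f_M$ satisfies $|x-(r-\theta)/q|\le\psi(q)$ for some $q\in\cP_M$ and $r\in\Z$.
\item[(b)] $[f_M-1]_\alpha\to0$ as $M\to\infty$.
\item[(c)] For every $S$, we have $\displaystyle\limsup_{M\to\infty}\int_{\bigcup_{s\ge S}F_s}f_M\le8\sum_{s\ge S}s\psi(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ run over the values $2^j\lfloor M^{1+\kappa}\rfloor$ with $j\ge0$. Let $\mathcal Q$ be the set of $q\in\cP_M$ that are not obstructed at any of them. We claim that $\#\mathcal Q\ge\frac12\#\cP_M$ for all large $M\in\cM$.

Since $B\varepsilon/E\le\min(T/M,\varepsilon/w)$, the first condition in \eqref{obstructed} forces $T\le M^\sigma$. An obstruction therefore satisfies
\[b\lessapprox\min(T/M,\,M^{\sigma-1}T^{-m})\le\min(T/M,\,M^\rho),\qquad\|by_q+\vartheta\|\lessapprox T^{-m}.\]
If the claim fails, then for infinitely many $M$ there are $\gtrsim M/(\log M)^2$ primes obstructed with the same $T$ and $\vartheta$. Along a subsequence, $\vartheta$ is fixed and $\min(T/M,M^\rho)=M^{\beta+o(1)}$, where $\min(\kappa,\rho)\le\beta\le\rho$. Then \eqref{resonant} holds, contrary to Lemma \ref{scales}. This proves the claim.

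Take a smooth function $0\le\phi\le2$ supported in $[-1,0]$ with $\int\phi=1$, and define
\[f_M(x)=\frac1{\#\mathcal Q}\sum_{q\in\mathcal Q}\sum_{p\in\Z}\frac1w\,\phi\left(\frac{qx-p-y_q}w\right).\]
Part (a) is immediate. The measure $f_M\,dx$ is at most twice the average of $\nu_q$ over $\mathcal Q$. So (c) follows from Lemmas \ref{small} and \ref{big}, because
\[\sum_T\bigl(T^2\psi(T)+(\log T)^{-2}\bigr)\lesssim\frac1{\log M}.\]

For (b), we have Kaufman's formula
\[\hat f_M(\xi)=\frac1{\#\mathcal Q}\sum_{q\in\mathcal Q,\ q\mid\xi}e^{-2\pi i\xi y_q/q}\,\hat\phi(w\xi/q).\]
This equals $1$ at $\xi=0$ and vanishes for $0<|\xi|<M$. For $|\xi|\ge M$ there are at most $\log|\xi|/\log M$ terms, while $\#\mathcal Q\gtrsim M/\log M$. Hence
\[|\hat f_M(\xi)|\lesssim\frac{\log|\xi|}M\left(1+\frac{|\xi|}{M^\sigma}\right)^{-1}\le|\xi|^{-1/\sigma}\log|\xi|,\]
and (b) follows since $\alpha<1/\sigma$.
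\end{proof}

\section{Construction of the Measure}\label{sec:measure}
We now prove Theorems \ref{general} and \ref{powers}. For a fixed smooth function $g$, the convolution formula and Lemma \ref{single}(b) give
\begin{equation}\label{stable}
[gf_M-g]_\alpha\le[f_M-1]_\alpha\sum_{\xi\in\Z}(1+|\xi|)^\alpha|\hat g(\xi)|\longrightarrow0.
\end{equation}
If $g\ge0$, then $gf_M\,dx\to g\,dx$ weakly. In particular $\int_Ggf_M\to\int_Gg$ for every finite union $G$ of arcs.

Start with $g_0=1$ and $S_0=0$. At stage $j\ge1$, first choose an integer $S_j>S_{j-1}$ with
\[8\,(\sup g_{j-1})\sum_{s\ge S_j}s\psi(s)<2^{-j}.\]
This fixes the sets $G_i=\bigcup_{S_i\le s<S_{i+1}}F_s$ for $1\le i<j$, each a finite union of open arcs. Then choose $M_j\in\cM$, with $M_j\ge j$, so large that $g_j=g_{j-1}f_{M_j}$ satisfies
\[[g_j-g_{j-1}]_\alpha\le2^{-j-1},\qquad\int_{\bigcup_{s\ge S_j}F_s}g_j<2^{-j},\qquad\int_{G_i}g_j<2^{-i}\quad(1\le i<j).\]
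The first condition can be met by \eqref{stable}, and the second by Lemma \ref{single}(c). The third can be met by weak convergence, because the previous stage gives $\int_{G_i}g_{j-1}<2^{-i}$ for all $1\le i<j$.

By the first condition, $g_j\,dx$ converges weakly to a measure $\mu$ of mass at least $1/2$, with $|\hat\mu(\xi)|\le2(1+|\xi|)^{-\alpha}$ for $\xi\in\Z$. In particular $\mu$ has no atoms. Since $G_i$ is open, $\mu(G_i)\le2^{-i}$. By the Borel--Cantelli lemma, $\mu$-almost every $x$ lies in only finitely many $F_s$. As $s^{-\sigma}=o(\psi_2(s))$, such an $x$ satisfies \eqref{def2}, even when all pairs are counted.

The support of $\mu$ lies in the support of every $f_{M_j}$. So Lemma \ref{single}(a) gives, for each $x$ in it, solutions of the inequality in \eqref{def1} with arbitrarily large prime $q$. If $q\mid r$, then $\|x\|\lesssim1/q$. For $x\notin\Z$, all these solutions with large $q$ are therefore coprime. Thus the periodic extension of $\mu$ to $\R$ is carried by $\Tight(\psi_1,\psi_2,\theta)$.

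Finally, as in \cite{FW}, multiply this extension by a nonnegative $\varphi\in C_c^\infty(\R)$, chosen so that the product is a probability measure. Its Fourier transform at $\xi\in\R$ is
\[\sum_{k\in\Z}\hat\mu(k)\hat\varphi(\xi-k)=O\bigl((1+|\xi|)^{-\alpha}\bigr).\]
Hence $\dimf\Tight(\psi_1,\psi_2,\theta)\ge2\alpha$. Letting $\alpha\to1/\sigma$ and $\sigma\to\tau_2$, and using \eqref{upper}, we obtain \eqref{salem}. \qed

\section{Empty sets of tight order}\label{sec:empty}
\begin{proof}[Proof of Proposition \ref{empty}]
Suppose $x\in\Tight(\psi_1,\psi_2,\theta)$. Then for arbitrarily large $q$ there are an integer $p$ and a sign such that $x$ is within $\psi_2(q)/2$ of $(p-\theta)/q\pm\psi_1(q)$. To contradict \eqref{def2}, it is enough to find infinitely many coprime pairs $(r,s)$ with $|x-(r-\theta)/s|\le\psi_1(s)/2$.

(a) Write $p/q\pm\psi_1(q)=r/s$ in lowest terms. Then $s\le1/\psi_1(q)$, so $|x-r/s|\le\psi_2(q)/2\le\psi_1(s)/2$. By \eqref{def1}, $x$ is irrational, so infinitely many different fractions arise.

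(b) Write $\tau=\tau_1$. Choose $t>\omega(\theta,\tau)$ and $\zeta>0$ with $\tau(\tau+(1+\zeta)t)<\tau_2$. For large $q$, condition \eqref{omega} fails at $N=q^{1+\zeta}$. So there is a reduced fraction $u/v$ with
\[v<q^{(1+\zeta)t},\qquad|\theta-u/v|\le v^{-\tau}q^{1-\tau^2-\zeta}.\]
If $\theta$ is rational, we take $u/v=\theta$. Otherwise $u/v$ is a convergent by Legendre's theorem, and $v\to\infty$ with $q$. In both cases $v$ is squarefree and $u\ne0$. Write
\[\frac{pv-u}{qv}\pm\frac1{q^\tau}=\frac nd\]
in lowest terms, so that $d\le vq^\tau$. Let $\ell$ be a prime dividing $v$, and let $f$ be its exponent in $q$. The two terms on the left have $\ell$-adic valuations $-(f+1)$ and $-\tau f$, which differ because $\tau\ge3$. Hence $\ell\mid d$, and so $v\mid d$.

The integer solutions of $rd-sn=ud/v$ have the form $(r,s)=(r_0+jn,s_0+jd)$ with $j\in\Z$. A prime dividing both $r$ and $s$ must divide $ud/v$, and it divides both for at most one residue class of $j$. If $ud/v$ has $k$ distinct prime factors, then inclusion--exclusion finds a coprime solution among any $4^k+1=q^{o(1)}$ consecutive values of $j$. We may therefore take one with $vq^\tau\le s\le vq^{\tau+o(1)}$. Since $n/d=(r-u/v)/s$, for large $q$ we get
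\[\left|x-\frac{r-\theta}s\right|\le\psi_2(q)+\frac2q\left|\theta-\frac uv\right|\le\psi_2(q)+2v^{-\tau}q^{-\tau^2-\zeta}\le\frac12s^{-\tau}.\qedhere\]
\end{proof}

\end{document}
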